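\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\reg}{\partial_\infty^{reg}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{TREE POTENTIAL AND RANDOM ARROWS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dellacherie, Mart\'{\i}nez and San Mart\'{\i}n proved that a transient
tree matrix, extended to the boundary of the tree, is the Green
function of an explicit Markov kernel, and that the corresponding
process decomposes into a cascade of killings and restarts. We give a
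short proof. Each site points to one of its successors, a Poisson
process in the quadrant redraws these arrows, and the process is the
ray they trace from the root. The kernel, the cascade and the
regularity of the paths are all read from this construction.
Irregular and inaccessible boundary points are allowed.
\end{abstract}

\section{Introduction and Basic Notation}

\subsection{Introduction}

We consider tree matrices $U_{ij}=w_{|i\land j|}$, where $i,j$ are
sites of an infinite rooted tree and $w$ is an increasing sequence.
Such a matrix determines a random walk and, in the transient case, an
exit measure $\mu$ on the boundary. The paper of Dellacherie,
Mart\'{\i}nez and San Mart\'{\i}n \cite{DMS} culminates in the
description of a Markov process on the boundary whose Green function
with respect to $\mu$ is $U$. This result has two halves: an explicit
Feller kernel \cite[Theorem 6.1]{DMS}, and a cascade that builds the
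process from those of the branches \cite[Theorems 6.2, 6.3]{DMS}. We
prove them, under the same hypotheses, as Theorems \ref{kernel} and
\ref{cascade}.

\medskip

In \cite{DMS} the kernel rests on a study of finite trees, a
decomposition of $U$ into a potential and a harmonic part, and the
representation of $U$ as a stochastic integral operator. The paths are
then supplied by the general theory of Feller processes. The first
step of the cascade is verified by comparing finite dimensional
distributions case by case, and the paths are simulated by a separate
recursion over a tree of time intervals.

\medskip

We start from the paths instead. From the walk we need one formula,
obtained by counting the crossings of an edge (Lemma \ref{flow}). It
attaches to each site a rate, which increases along the branches. We
place an arrow at each site and redraw it at this rate, using one
Poisson process for all the sites, so that {\it a site is never
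redrawn without its whole branch}. This property makes the ray traced
by the arrows a Markov process. The lowest Poisson point before a
given time yields the kernel, and the earliest Poisson point below a
given height yields the cascade, for all levels at once. The paths are
regular because each arrow changes at a finite rate. Thus the
construction is itself the simulation. No result of \cite{DMS} is
used. In section \ref{harm}, which is not needed for the main result,
we also recover the representations of harmonic functions and of the
Martin kernel given there.

\medskip

The closest later works are those of Kigami \cite{Ki} and of Bendikov,
Grigor'yan, Pittet and Woess \cite{BGPW}; see \cite{W2} for a recent
survey. Kigami obtains the conservative form of the kernel from a
Dirichlet form and its eigenfunctions, and he expresses the
eigenvalues through the Green function of the walk, as we do in
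Corollary \ref{regular}. In \cite{BGPW} the semigroup is defined by
averaging over a ball of random radius. For the semigroup identity
alone that argument is as short as ours, and our lowest Poisson point
is a realization of their radius. The link with the walk is made there
through the Doob--Na\"{\i}m formula, for walks whose Green function
vanishes at infinity (see also \cite{W1}), and the paths come from the
general theory. Approximations by chains on the levels of the tree are
studied in \cite{MRS} and \cite{Su}. We know of no earlier proof of
the cascade other than the one in \cite{DMS}.

\medskip

Our tools are classical. The count of crossings is the probabilistic
interpretation of electric current \cite{DS}. Building a process from
random maps attached to Poisson points is the graphical method of
Harris \cite{Ha}, see also \cite{Sw}, and maps that overwrite earlier
ones are familiar from the walks studied in \cite{Br}. Our
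contribution is the particular coupling of the arrows and the proof it
gives.

\subsection{Trees and Tree Matrices}

We keep the setting of \cite[sections 3 and 6]{DMS}. Let $I$ be the
set of sites of a locally finite tree with root $r$ and without
leaves. A site $i$ has a level $|i|$, a set of successors $S_i$ and a
predecessor $i^-$, where $r^-=\partial_r$ is an extra state. We write
$i\preceq j$ if $i$ is on the geodesic from $r$ to $j$, and we call
$\{j: i\preceq j\}$ the branch of $i$.

\medskip

The boundary $\bd$ is the set of rays $\xi=(\xi(n):n\ge0)$, with
$\xi(0)=r$ and $\xi(n+1)\in S_{\xi(n)}$. We put $\xi(-1)=\partial_r$.
The set of rays through $i$ is $\bd(i)$, and $C^n(\xi)=\bd(\xi(n))$.
These sets generate a compact topology, and those of level $n$
generate a finite $\sigma$-field ${\cal F}_n$. The space ${\cal D}$ of
simple functions consists of those that are ${\cal F}_n$-measurable
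for some $n$. For $x,y\in I\cup\bd$, the last site common to the
geodesics from $r$ to $x$ and $y$ is $x\land y$, and
$|\xi\land\xi|=\infty$.

\medskip

Fix $0=w_{-1}<w_0<w_1<\cdots$ and put $\Delta_n=w_n-w_{n-1}$,
$w_\infty=\lim w_n$. The tree matrix, extended to $I\cup\bd$, is
$U_{xy}=w_{|x\land y|}$. For $i\in I$ define
$$
Q_{ii^-}=\frac1{\Delta_{|i|}},\qquad
Q_{ij}=\frac1{\Delta_{|i|+1}}\ \ (j\in S_i),\qquad
Q_{ii}=-\frac1{\Delta_{|i|}}-\frac{|S_i|}{\Delta_{|i|+1}},
$$
the other entries being $0$. The walk $(Y_n)$ steps from $i$ to a
neighbor $j$ with probability $Q_{ij}/|Q_{ii}|$, and is absorbed at
$\partial_r$. It is the skeleton of the minimal chain with generator
$Q$, whose potential is
$$
V_{ij}=|Q_{jj}|^{-1}\sum_{n\ge0}\PP_i\{Y_n=j\},\qquad i,j\in I.
$$
Reversing paths shows that $V$ is symmetric, since $Q$ is symmetric on
$I$. It is finite, because from any site the walk may be absorbed
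before returning. So each site is visited finitely often, and the walk
has a limit $Y_\infty\in\bd\cup\{\partial_r\}$. The function
$g(i)=\PP_i\{Y_\infty=\partial_r\}$ is strictly positive and
nonincreasing along rays, with $g(\partial_r)=1$.

\medskip

We assume that $U$ is {\it transient}, that is $g(r)<1$. The exit
measure is $\mu=\PP_r\{Y_\infty\in\bullet\,|\,Y_\infty\in\bd\}$. Its
closed support $A$ is the set of {\it accessible} points. A ray $\xi$
is {\it regular} if $g(\xi(n))\to0$, and $\reg$ is the set of such
rays. Finally, let
\begin{equation}
\label{defG}
G_n(\xi)=\sum_{k\ge n}\Delta_k\,\mu(C^k(\xi)),\qquad
Wf(\xi)=\int U_{\xi\eta}f(\eta)\,\mu(d\eta).
\end{equation}
We denote by $\EE_\mu(f|{\cal F}_n)(\xi)$ the $\mu$-average of $f$ on
$C^n(\xi)$, taken to be $0$ if this set is null or if $n=-1$. The
operators $d_n=\EE_\mu(\;|{\cal F}_n)-\EE_\mu(\;|{\cal F}_{n-1})$,
$n\ge0$, are mutually orthogonal projections in $L^2(\mu)$ whose sum
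is the identity.

\section{The Exit Measure}

Put $\alpha=w_0/(1-g(r))$ and $u=\alpha g$.

\begin{lemma}
\label{flow}
For every $i\in I$ we have $\Delta_{|i|}\,\mu(\bd(i))=u(i^-)-u(i)$.
\end{lemma}

\begin{proof}
Under $\PP_i$, the expected number of steps from a site $j$ to its
neighbor $k$ is $V_{ij}Q_{jk}$. The choice $(j,k)=(r,\partial_r)$
gives $w_0\,g(i)=V_{ir}=V_{ri}$. Let $i\ne r$ and start the walk at
$r$. The number of steps from $i^-$ to $i$, minus the number from $i$
to $i^-$, is the indicator of $\{Y_\infty\in\bd(i)\}$. Taking
expectations,
$$
(1-g(r))\,\mu(\bd(i))=\frac{V_{ri^-}-V_{ri}}{\Delta_{|i|}}
=w_0\,\frac{g(i^-)-g(i)}{\Delta_{|i|}}.
$$
For $i=r$ both sides of the statement equal $w_0$.
\end{proof}

\begin{corollary}
\label{regular}
If $\xi$ is regular, then $G_n(\xi)=u(\xi(n-1))$ for all $n\ge0$, and
$\xi\in A$. Moreover $\mu(\reg)=1$.
\end{corollary}

\begin{proof}
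By the Lemma, the series defining $G_n(\xi)$ telescopes to
$u(\xi(n-1))$. This is positive, which forces $\mu(C^n(\xi))>0$. By
L\'evy's zero-one law, $g(Y_n)\to0$ a.s.\ on $\{Y_\infty\in\bd\}$. A
walk from $r$ visits every site of its limit ray, so this ray is
regular.
\end{proof}

If $\mu(\bd(i))>0$ we put $\mu_i=\mu(\bullet\,|\,\bd(i))$. As in
\cite{DMS}, we give the branch of $i$ its own tree matrix ${}^iU$,
with root $i$, absorbing state $i^-$ and increments
$\mu(\bd(i))\Delta_{|i|+k}$, $k\ge0$.

\begin{corollary}
\label{branch}
The matrix ${}^iU$ is transient, its exit measure is $\mu_i$, and its
function $u$ is the restriction of that of $U$.
\end{corollary}

\begin{proof}
Its walk is $Y$ stopped at $i^-$, so by the strong Markov property its
absorption probability is $g/g(i^-)$. By the Lemma this is less than
$1$ at $i$. Hence ${}^iU$ is transient, with some exit measure $\mu'$,
and its function is $cu$ for a constant $c$. The Lemma, applied to
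both matrices, gives $\mu(\bd(i))\,\mu'(\bd(j))=c\,\mu(\bd(j))$ for
$j\succeq i$. Taking $j=i$ we find $c=1$.
\end{proof}

We write $\lambda_n(\xi)=1/u(\xi(n-1))$. This sequence is
nondecreasing and starts at the constant $\lambda_0=1/\alpha$, and
$\lambda_{n+1}$ is ${\cal F}_n$-measurable. Its limit
$\lambda_\infty(\xi)$ is infinite exactly when $\xi$ is regular, and
in that case $\lambda_n(\xi)=1/G_n(\xi)$.

\section{The Process on the Boundary}

\subsection{Construction of the Process}

Let $J=\{i\in I:\mu(\bd(i))>0\}$, the subtree whose rays form $A$. A
{\it field of arrows} is a map $a:J\to J$ with $a(i)\in S_i$. In a
{\it random field} the arrows are independent, and
$\PP\{a(i)=j\}=\mu(\bd(j))/\mu(\bd(i))$ for $j\in S_i$. These ratios
telescope, so following a random field from $i$ leads to a boundary
point with law $\mu_i$.

\medskip

Let $\Pi$ be a Poisson process on $(0,\infty)^2$ with Lebesgue
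intensity, each point being marked with an independent random field.
We call the two coordinates time and height. Almost surely the times
are distinct and bounded sets contain finitely many points. A point
{\it hits} $i\in J\cup\{\partial_r\}$ if its height is at most
$1/u(i)$. Since $u$ is nonincreasing along rays, a point that hits $i$
hits every site of $J$ in the branch of $i$.

\medskip

Given $\xi\in A$, choose a field $a_0$ leading from $r$ to $\xi$. Let
$a_t(i)$ be the arrow at $i$ in the mark of the last point that hits
$i$ during $(0,t]$, or $a_0(i)$ if there is no such point. Let
$\Upsilon$ be the first time $\partial_r$ is hit. We define
$$
\Xi_t=\hbox{the ray traced from $r$ by $a_t$ if }t<\Upsilon,\qquad
\Xi_t=\dag\ \hbox{ if }t\ge\Upsilon .
$$
Functions are extended by $0$ at the coffin state $\dag$.

\begin{proposition}
\label{markov}
The process $\Xi$ is Markov. For $t>0$, $\xi\in A$ and $f$ bounded and
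measurable, its semigroup is given by
\begin{equation}
\label{mix}
P_tf(\xi)=\sum_{n\ge0}
\big(e^{-t\lambda_n(\xi)}-e^{-t\lambda_{n+1}(\xi)}\big)\,
\EE_\mu(f|{\cal F}_n)(\xi)+e^{-t\lambda_\infty(\xi)}f(\xi).
\end{equation}
\end{proposition}

\begin{proof}
The ray traced by $a_t$ follows $\xi$ as far as the first site of
$\xi$ that has been hit during $(0,t]$. The whole branch of this site
has been hit, so from there on the ray uses only arrows taken from the
marks. Therefore $\Xi$ depends on $a_0$ only through $\xi$, and we may
write $\Xi_t=\Phi_t(\xi,\Pi)$, with $\Phi_t(\dag,\Pi)=\dag$.

Let $\theta_s\Pi$ consist of the marked points after time $s$, shifted
back by $s$. The field $a_{s+t}$ is built from $a_s$ and $\theta_s\Pi$
just as $a_t$ is built from $a_0$ and $\Pi$. So for all $s,t\ge0$,
\begin{equation}
\label{restart}
\Xi_{s+t}=\Phi_t(\Xi_s,\theta_s\Pi).
\end{equation}
Since $\theta_s\Pi$ is a copy of $\Pi$, independent of the marked
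points up to time $s$, this is the Markov property.

Let $M$ be the least height of a point with time in $(0,t]$, so that
$\PP\{M>y\}=e^{-ty}$. The event
$\{\lambda_n(\xi)<M\le\lambda_{n+1}(\xi)\}$ says that $t<\Upsilon$ and
that $\xi(n)$ is the first site of $\xi$ that has been hit. On this
event, given all times and heights, the arrows of $a_t$ in the branch
of $\xi(n)$ are distinct arrows of independent random fields. So they
form a random field, and $\Xi_t$ has law $\mu_{\xi(n)}$. With
probability $e^{-t\lambda_\infty(\xi)}$ no site of $\xi$ is hit, and
then $\Xi_t=\xi$.
\end{proof}

\begin{proposition}
\label{paths}
Almost surely, $\Xi$ is right continuous, has left limits, and is
continuous outside the countable set of times of $\Pi$. If $\xi$ is
regular, then almost surely all values and left limits of $\Xi$ other
than $\dag$ are regular.
\end{proposition}

\begin{proof}
For $t<\Upsilon$, the site $\Xi_t(m)$ is determined by the finitely
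many arrows at levels less than $m$. Each of them is a right
continuous step function of $t$ that jumps only at times of $\Pi$.
This proves the first part.

There are countably many marks and sites, and $\mu(\reg)=1$. So almost
surely every mark, followed from any site, leads to a regular point.
Suppose that $\eta=\Xi_t$ is irregular. Then
$\lambda_\infty(\eta)<\infty$, so only finitely many points hit sites
of $\eta$ during $(0,t]$. If there are none, then $\eta=\xi$.
Otherwise the last of them hits all sites of $\eta$ from some level
on, and $\eta$ follows its mark from there. In both cases $\eta$ is
regular, a contradiction. For $\Xi_{t-}$ replace $(0,t]$ by $(0,t)$.
\end{proof}

\subsection{The Kernel and its Green Function}

\begin{theorem}
\label{kernel}
For $t>0$ and $\xi,\eta\in\reg$ let
\begin{equation}
\label{dens}
p(t,\xi,\eta)=\sum_{n=0}^{|\xi\land\eta|}
\frac{e^{-t/G_n(\xi)}-e^{-t/G_{n+1}(\xi)}}{\mu(C^n(\xi))}.
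\end{equation}
(i) The kernel $p$ is symmetric and has total mass $e^{-t/G_0}$. It is
the transition density of $\Xi$ on $\reg$ with respect to $\mu$. It is
Feller: $(P_t)$ preserves simple functions and is a strongly
continuous semigroup on $C(A)$.

\noindent (ii) In $L^2(\mu)$ we have
$P_tf=\sum_{n\ge0}e^{-t/G_n}\,d_nf$.

\noindent (iii) The Green function is
$\int_0^\infty p(t,\xi,\eta)\,dt=U_{\xi\eta}$, and the potential of
$(P_t)$ is $W$. This operator is one-to-one on $L^2(\mu)$, its range
contains ${\cal D}$, and the generator of $(P_t)$ equals $-W^{-1}$ on
${\cal D}$.
\end{theorem}

\begin{proof}
(i) At a regular point $\lambda_n=1/G_n$ and the last term of
(\ref{mix}) vanishes, so (\ref{mix}) reads
$P_tf(\xi)=\int p(t,\xi,\eta)f(\eta)\mu(d\eta)$. Taking $f={\bf 1}$
gives the mass. The $n$-th term of (\ref{dens}) depends only on
$\xi(n)=\eta(n)$, whence the symmetry. If $f$ is
${\cal F}_m$-measurable, summation by parts in (\ref{mix}) gives
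\begin{equation}
\label{finite}
P_tf=\sum_{n=0}^m e^{-t\lambda_n}\,d_nf\quad\hbox{ on }A.
\end{equation}
This function is simple and tends to $f$ uniformly on $A$ as $t\to0$.
Simple functions are dense in $C(A)$ and $P_t$ is a contraction for
the uniform norm, so the Feller property follows.

\medskip

(ii) As $\lambda_0$ is constant and $\lambda_n$ is
${\cal F}_{n-1}$-measurable for $n\ge1$, multiplication by a function
of $\lambda_n$ commutes with $d_n$. So the series in (ii) has
orthogonal terms and defines a contraction. Also
$\|P_t\|_2\le e^{-t/\alpha}$, by (i) and the Cauchy--Schwarz
inequality. The two operators agree on ${\cal D}$ by (\ref{finite}),
hence on $L^2(\mu)$.

\medskip

(iii) From (\ref{defG}),
\begin{equation}
\label{green}
\int_0^\infty p(t,\xi,\eta)\,dt
=\sum_{n=0}^{|\xi\land\eta|}\frac{G_n(\xi)-G_{n+1}(\xi)}{\mu(C^n(\xi))}
=\sum_{n=0}^{|\xi\land\eta|}\Delta_n=U_{\xi\eta}.
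\end{equation}
By Fubini's Theorem $W=\int_0^\infty P_t\,dt$, a bounded operator.
Integrating (\ref{finite}) we get $W=\sum_n\lambda_n^{-1}d_n$ on
${\cal D}$, and then on $L^2(\mu)$ by continuity. Thus $W$ is
one-to-one, and every $f\in{\cal D}$ is the image of the finite sum
\begin{equation}
\label{inverse}
W^{-1}f=\sum_{n\ge0}\lambda_n\,d_nf .
\end{equation}
It remains to differentiate (\ref{finite}) at $t=0$.
\end{proof}

\begin{remark}
The computation (\ref{green}) does not use regularity. With
$e^{-t/0}=0$, it holds for all $\xi,\eta\in\bd$ for which the
denominators in (\ref{dens}) are nonzero.
\end{remark}

\subsection{The Cascade}

The case $n=1$ of the next result is \cite[Theorem 6.2]{DMS}, and the
general case is \cite[Theorem 6.3]{DMS}.

\begin{theorem}
\label{cascade}
Let $\xi\in\reg$ and $n\ge1$. Consider the following independent
objects: the boundary process ${}^n\Xi$ of the matrix ${}^{\xi(n)}U$,
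started at $\xi$, with lifetime ${}^n\Upsilon$; copies
$Z^0,\dots,Z^{n-1}$ of $\Xi$, where $Z^k$ has initial law
$\mu(\bullet\,|\,C^k(\xi))$; and Bernoulli variables $B_1,\dots,B_n$
with $\PP\{B_k=1\}=1-G_k(\xi)/G_{k-1}(\xi)$. Let $K$ be the largest
$k$ with $B_k=1$, or $0$ if there is none. Then
$$
\widetilde\Xi_t=
\begin{cases}
{}^n\Xi_t&\hbox{ if }t<{}^n\Upsilon,\\
\dag&\hbox{ if }t\ge{}^n\Upsilon\hbox{ and }K=0,\\
Z^{K-1}_{t-{}^n\Upsilon}&\hbox{ if }t\ge{}^n\Upsilon\hbox{ and }K\ge1
\end{cases}
$$
has the law of $\Xi$ started at $\xi$.
\end{theorem}

\begin{proof}
All $\lambda_k$ and $G_k$ are evaluated at $\xi$. Let $(\sigma,H)$ be
the earliest point of height at most $\lambda_n$, that is, the first
to hit $\xi(n-1)$. The points of height at most $\lambda_n$ arrive at
a finite rate, with independent heights and marks, and independently
of the higher points. Hence four objects are independent: $\sigma$
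together with the marked points before it; the height $H$, which is
uniform on $(0,\lambda_n]$; the mark of $(\sigma,H)$; and
$\theta_\sigma\Pi$, which is a copy of $\Pi$.

Before $\sigma$ none of $\xi(-1),\dots,\xi(n-1)$ is hit, so the ray
passes through $\xi(n)$. By Corollary \ref{branch}, the construction
for ${}^{\xi(n)}U$ uses the same thresholds $1/u$ and the same laws of
arrows in this branch, and it kills the process when $\xi(n-1)$ is
hit. So $(\Xi_t:t<\sigma)$ is a copy of ${}^n\Xi$, with lifetime
$\sigma$.

If $H\le\lambda_0$, then $\Xi$ is killed at $\sigma$. If
$\lambda_k<H\le\lambda_{k+1}$, with $0\le k<n$, the point redraws the
branch of $\xi(k)$ and leaves the earlier arrows of $\xi$ in place.
Then $\Xi_\sigma$ has law $\mu_{\xi(k)}$, and by (\ref{restart}) the
process continues as a copy of $Z^k$ independent of the past. These
alternatives have the same probabilities as $K=0$ and $K=k+1$, because
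for $0\le k\le n$,
$$
\PP\{H\le\lambda_k\}=G_n/G_k=\PP\{B_{k+1}=\dots=B_n=0\}=\PP\{K\le k\}.
$$
\end{proof}

\begin{remark}
To simulate $\Xi$ exactly up to level $m$ and time $T$, one needs only
the finitely many points in $(0,T]\times(0,\max_A\lambda_m]$ and
finitely many arrows of each mark. Together with Proposition
\ref{paths}, this replaces the recursive simulation that leads to
\cite[Theorem 6.4]{DMS}. If $\mu$ has no atoms, the existence of a
density gives $\PP_\xi\{\Xi_s=\Xi_t\ne\dag\}=0$ for $s<t$ and $\xi$
regular. Taking $s,t$ rational, we see that $\Xi$ is constant on no
interval before $\Upsilon$, which is \cite[Theorem 6.5]{DMS}.
\end{remark}

\begin{remark}
If the killing is ignored, Propositions \ref{markov} and \ref{paths}
hold with the same proofs and with $0$ in place of $\lambda_0$. The
density is then (\ref{dens}) with $1$ in place of $e^{-t/G_0}$. This
is the kernel of \cite[Theorem 6.6]{DMS}, which corresponds to
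reflection at the root.
\end{remark}

\section{Harmonic Functions}
\label{harm}

We finish with the representations of \cite[Theorems 3.1--3.3]{DMS}.
A function $h:I\to\RR$, extended by $h(\partial_r)=0$, is harmonic if
$Qh=0$. Put $\nabla h(i)=(h(i)-h(i^-))/\Delta_{|i|}$. The first result
comes from viewing a flow on the tree as an additive function on the
boundary, in the spirit of \cite{Ca}.

\begin{proposition}
\label{repr}
We have $h(i)=\int U_{i\xi}\,\nu(d\xi)$ for a finite signed measure
$\nu$ if and only if $h$ is harmonic and
$\sup_n\sum_{|i|=n}|\nabla h(i)|<\infty$. The representation holds
with a finite $\nu\ge0$ if and only if $h$ is harmonic, nonnegative
and $\preceq$-increasing.
\end{proposition}

\begin{proof}
Since $U_{i\xi}=\sum_{k\preceq i}\Delta_{|k|}{\bf 1}_{\bd(k)}(\xi)$,
the representation means that $\nu(\bd(i))=\nabla h(i)$ for all $i$.
Since $Qh(i)=\sum_{j\in S_i}\nabla h(j)-\nabla h(i)$, harmonicity
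means that ${\bf 1}_{\bd(i)}\mapsto\nabla h(i)$ defines a linear form
on ${\cal D}$. For the uniform norm on ${\cal D}$, the norm of this
form is the supremum in the statement. The form is positive, and so
bounded, exactly when $\nabla h\ge0$. Both claims follow from the
Riesz representation theorem.
\end{proof}

\begin{proposition}
For $i\in I$ and $\eta\in A$, the Martin kernel
$\kappa(i,\eta)=\lim_{j\to\eta}V_{ij}/V_{rj}$ is
$$
\kappa(i,\eta)=\frac1{1-g(r)}\sum_{k=0}^{|i\land\eta|+1}
\lambda_k(\eta)\,(d_kU_{i\bullet})(\eta).
$$
\end{proposition}

\begin{proof}
Let $C=C^n(\eta)$ with $n>|i|$. As in \cite{DMS}, consider
$h(j)=\int U_{j\bullet}\,W^{-1}{\bf 1}_C\,d\mu$. It is harmonic by
Proposition \ref{repr}. It is bounded, since $W^{-1}{\bf 1}_C$ is
simple and $\int U_{j\bullet}\,d\mu=\alpha-u(j)$ by Lemma \ref{flow}.
By dominated convergence it tends to ${\bf 1}_C$ along $\mu$-almost
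every ray. The walk from $r$ can reach $i$, so under $\PP_i$ the limit
$Y_\infty$ avoids $\mu$-null subsets of $\bd$. The bounded martingale
$h(Y_m)$ therefore converges to ${\bf 1}_C(Y_\infty)$. As
$U_{i\bullet}\in{\cal D}$ and (\ref{inverse}) is symmetric on
${\cal D}$,
$$
\PP_i\{Y_\infty\in C\}=h(i)=\int_CW^{-1}U_{i\bullet}\,d\mu
=\mu(C)\sum_{k\ge0}\lambda_k(\eta)\,(d_kU_{i\bullet})(\eta),
$$
the integrand being ${\cal F}_{|i|}$-measurable. The terms with
$k>|i\land\eta|+1$ vanish, because $U_{i\bullet}$ is constant on
$C^{|i\land\eta|+1}(\eta)$. Finally, from $i$ or from $r$ the walk
must visit $i\land\eta$ before entering the branch of $\eta(n)$. So
for every $j$ in this branch the strong Markov property gives
$V_{ij}/V_{rj}=\PP_i\{Y_\infty\in C\}/\PP_r\{Y_\infty\in C\}$, and the
denominator is $(1-g(r))\mu(C)$.
\end{proof}

\begin{remark}
In \cite{DMS} this formula is written with $1/G_k$ for $\lambda_k$.
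The two agree at regular points. At an irregular point $G_k$ must be
read as the predictable version $1/\lambda_k$ and not as the series
(\ref{defG}), as the case $i=r$ shows.
\end{remark}

\end{document}
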